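\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Frequent hypercyclicity of non-convolution operators]{Frequent hypercyclicity of some non-convolution\\ operators on $H(\C^N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operators $C_\phi\circ P(D)$ on $H(\C^N)$, where $\phi$ is an affine automorphism and $P(D)$ is a differential operator with constant coefficients. If $\phi$ has no fixed point, or if its linear part is diagonalizable, every hypercyclic operator of this form is chaotic, frequently hypercyclic and strongly mixing in the Gaussian sense. This settles the case left open in a theorem of Muro, Pinasco and Savransky. For general $\phi$ the implication is false: the operator $f\mapsto(\partial_xf)(x+y,y)$ is mixing on $H(\C^2)$, but it is neither chaotic nor frequently hypercyclic.
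\end{abstract}

\maketitle

\section*{Introduction}

An operator $T$ on a separable Fr\'echet space is \emph{hypercyclic} when it has a dense orbit, and \emph{chaotic} when its periodic points are dense as well. It is \emph{mixing} if, given non-empty open sets $\mathcal U$ and $\mathcal V$, the set $T^n\mathcal U$ meets $\mathcal V$ for all large $n$. Frequent hypercyclicity and strong mixing in the Gaussian sense, recalled below, require that orbits visit each open set a positive proportion of the time. We refer to \cite{GP} for the general theory.

The convolution operators on $H(\C^N)$ that are not multiples of the identity have all of these properties \cite{GS,BG06,MPS14}. Outside this class, Aron and Markose \cite{AM} (see also \cite{FH}) considered the operators $f\mapsto f'(\lambda z+b)$ on $H(\C)$. The one variable theory is now well developed. With an arbitrary convolution operator in place of the derivative, hypercyclicity was characterized in \cite{BGLR} and frequent hypercyclicity in \cite{LR}.

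In several variables, Bernal-Gonz\'alez \cite{Ber} showed that the composition operator $C_\phi f=f\circ\phi$ of an affine automorphism $\phi(z)=Az+b$ is hypercyclic exactly when $\phi$ has no fixed point. The closest work to ours is that of Muro, Pinasco and Savransky \cite{MPS}, continued on Banach spaces in \cite{MPS18}. Their main theorem concerns $T=C_\phi\circ D^\alpha$ with $\alpha\ne0$ and $A=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$. It says that $T$ is strongly mixing in the Gaussian sense if $|\lambda^\alpha|\ge1$, mixing if $\phi$ has no fixed point, and not hypercyclic otherwise. They left open whether $T$ is strongly mixing in the Gaussian sense, or even frequently hypercyclic, in the second case, and obtained frequent hypercyclicity there when all $|\lambda_i|\le1$. For non-diagonal $A$ they gave partial results on $C_\phi\circ D_v$, where $D_v$ is a directional derivative.

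In Section 2 we answer their question affirmatively, for every affine automorphism without fixed points and every non-zero polynomial $P$ in place of $\zeta^\alpha$. When $\phi$ has a fixed point, the role of $|\lambda^\alpha|$ is taken by a number $\rho=\rho(A,P)$. The operator $C_\phi\circ P(D)$ is then hypercyclic if and only if $\rho\ge1$. It is chaotic and strongly mixing in the Gaussian sense if $\rho>1$, and also if $\rho=1$ and $A$ is diagonalizable (Theorem \ref{main}).

This suggests that every hypercyclic operator $C_\phi\circ P(D)$ is frequently hypercyclic. In Section 3 we disprove this, already for a first order derivative on $\C^2$. Mixing operators that are not frequently hypercyclic are known among weighted shifts (see \cite{BMPP}); here the cause is a Jordan block of $A$. We then determine the maps $\phi$ for which every hypercyclic $C_\phi\circ D_v$ is frequently hypercyclic. We also classify the frequently hypercyclic operators $C_\phi\circ P(D)$ on $H(\C^2)$ with $|P(0)|\ne1$. For $\rho=1$ and non-diagonalizable $A$ we do not obtain a complete classification; see Remark \ref{open}. In the last section we show that the implication fails even for diagonal $A$ if $P(D)$ is allowed to have infinite order.

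\section{Preliminaries}

We write $\langle z,\zeta\rangle=\sum z_i\zeta_i$, and $\|f\|_R$ for the supremum of $|f|$ on the polydisc of radius $R$ centered at $0$.

\begin{definition}
An operator is \emph{frequently hypercyclic} if some orbit visits every non-empty open set along a set of positive lower density. It is \emph{strongly mixing in the Gaussian sense} if it preserves a Gaussian probability measure of full support and is strongly mixing for that measure.
\end{definition}

\begin{definition}
An operator $T$ on $H(\C^N)$ \emph{satisfies} (FHC) if for every $f_0$ in a dense set there is a sequence $(f_n)_{n\in\Z}$ with $Tf_n=f_{n+1}$ and $\sum_n\|f_n\|_R<\infty$ for all $R$.
\end{definition}

This is the Frequent Hypercyclicity Criterion of \cite{BG07}, with absolutely convergent series. The vectors $f_0$ that admit such a sequence form a linear subspace. The following consequences are known \cite{BG07,MP,BM}, and we recall the short argument.

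\begin{proposition}\label{fhc}
If $T$ satisfies {\rm(FHC)}, then it is strongly mixing in the Gaussian sense, mixing, frequently hypercyclic and chaotic.
\end{proposition}

\begin{proof}
Take sequences $(f^j_n)_{n\in\Z}$ as in the definition, with $\{f^j_0:j\ge1\}$ dense. Take $c_j>0$ with $\sum_{j,n}c_j\|f^j_n\|_j<\infty$, and independent standard complex Gaussian variables $g_{j,n}$. The series $\sum_{j,n}c_jg_{j,n}f^j_n$ converges almost surely, and its law is Gaussian with full support. Applying $T$ shifts the index $n$. So $T$ with this law is a factor of a Bernoulli shift, and is strongly mixing. This implies mixing and, by the ergodic theorem, frequent hypercyclicity. Finally, the periodic vectors $\sum_{m\in\Z}f^j_{mq}$ tend to $f_0^j$ as $q\to\infty$.
\end{proof}

For $r=(r_1,\dots,r_N)$ with all $r_i>0$, let $W(r)$ be the Banach algebra of power series $G=\sum G_\gamma\zeta^\gamma$ with
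$$|G|_r:=\sum|G_\gamma|r^\gamma<\infty.$$
If a matrix $L$ satisfies $\sum_j|L_{ij}|r'_j\le r_i$ for all $i$, then
\begin{equation}\label{comp}
|G\circ L|_{r'}\le|G|_r .
\end{equation}
Put $e_z(\zeta)=e^{\langle z,\zeta\rangle}$. For a bounded functional $\Lambda$ on $W(r)$, the function $f(z)=\Lambda(e_z)$ is entire, and
\begin{equation}\label{borel}
\|f\|_R\le\|\Lambda\|e^{R(r_1+\dots+r_N)},\qquad P(D)f(z)=\Lambda(Pe_z).
\end{equation}

We say that $\alpha$ \emph{dominates} $F=\sum a_\gamma\zeta^\gamma$ at $r$ if $a_\alpha\ne0$ and $\sum_{\gamma\ne\alpha}|a_\gamma|r^\gamma\le\frac12|a_\alpha|r^\alpha$. The next lemma is the usual Banach algebra argument for Weierstrass division (see \cite{GR}). Its last assertion will let us estimate one operator on many different polydiscs.

\begin{lemma}\label{division}
If $\alpha$ dominates $F$ at $r$, there is an operator $Q$ on $W(r)$ with $Q(FG)=G$ for all $G\in W(r)$ and $\|Q\|\le2/(|a_\alpha|r^\alpha)$. The power series $QG$ depends only on $F$, $\alpha$ and $G$, and not on $r$.
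\end{lemma}

\begin{proof}
Let $\Pi$ send $\zeta^{\alpha+\beta}$ to $\zeta^\beta/a_\alpha$ and all other monomials to $0$. Let $E$ be multiplication by $F-a_\alpha\zeta^\alpha$. Then $\|\Pi\|=1/(|a_\alpha|r^\alpha)$, $\|\Pi E\|\le1/2$ and $\Pi(FG)=(I+\Pi E)G$. Take $Q=\sum_{j\ge0}(-\Pi E)^j\Pi$. This formula does not involve $r$.
\end{proof}

\section{Non-convolution operators on $H(\C^N)$ - the general case}

Throughout, $\phi(z)=Az+b$ with $A$ invertible, $B$ is the transpose of $A$, $P=\sum a_\gamma\zeta^\gamma$ is a non-zero polynomial of degree $d$, and
$$Tf(z)=C_\phi\circ P(D)f(z)=(P(D)f)(Az+b).$$
As in \cite{MPS}, we use two conjugations. If $\phi$ has a fixed point, a translation reduces us to $b=0$ without changing $A$ or $P$. After a linear change of variables, $B^{-1}$ is in Jordan form, which we normalize as follows:
$$(B^{-1}\zeta)_i=\begin{cases}\lambda_i^{-1}(\zeta_i+\zeta_{i+1})&\text{if $i$ and $i+1$ belong to the same block,}\\ \lambda_i^{-1}\zeta_i&\text{otherwise.}\end{cases}$$
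Let $\delta_i$ be the number of indices that precede $i$ in its block. The \emph{depth} of $\zeta^\gamma$ is $\delta(\gamma)=\sum\delta_i\gamma_i$. A \emph{critical monomial} of $P$ is one with $\gamma\ne0$, $a_\gamma\ne0$ and $|\lambda^\gamma|=1$. We put
$$\rho=\max\{|\lambda^\gamma|:\ \gamma\ne0,\ a_\gamma\ne0\},$$
and $\rho=0$ if $P$ is constant.

The coefficient of $\zeta^\gamma$ in $P\circ B^n$ is $\lambda^{n\gamma}\pi_\gamma(n)$, where $\pi_\gamma$ is a polynomial with $\pi_\gamma(0)=a_\gamma$. For $\gamma\ne0$ it vanishes identically if $|\lambda^\gamma|>\rho$. Hence $\rho$ has the coordinate free expression
$$\rho=\lim_{n\to\infty}\|P\circ B^n-P(0)\|_1^{1/n}.$$

\begin{theorem}\label{main}
Let $T=C_\phi\circ P(D)$ be as above.

$a)$ If $\phi$ has no fixed point, or if $\rho>1$, then $T$ satisfies {\rm(FHC)}.

$b)$ If $\phi$ has a fixed point and $\rho=1$, then $T$ is mixing. It satisfies {\rm(FHC)} in each of the following cases:
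\begin{enumerate}
\item[$(i)$] some critical monomial has depth $0$;
\item[$(ii)$] $P$ is homogeneous, and some critical monomial has $\delta(\gamma)<|\gamma|$;
\item[$(iii)$] all non-constant monomials of $P$ are critical, and one of them has $\delta(\gamma)<|\gamma|$.
\end{enumerate}

$c)$ If $\phi$ has a fixed point and $\rho<1$, then $T$ is not hypercyclic.
\end{theorem}

When $A$ is diagonalizable all depths are $0$, and we obtain a complete dichotomy.

\begin{corollary}\label{diag}
If $A$ is diagonalizable, the following are equivalent: $T$ is hypercyclic; $T$ is frequently hypercyclic; $T$ is chaotic; $T$ is strongly mixing in the Gaussian sense; $\phi$ has no fixed point or $\rho\ge1$.
\end{corollary}

\begin{remark}
For $P=\zeta^\alpha$, $\alpha\ne0$, and diagonal $A$ we have $\rho=|\lambda^\alpha|$. So every hypercyclic operator in the main theorem of \cite{MPS} is chaotic and strongly mixing in the Gaussian sense.
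\end{remark}

The table summarizes Theorem \ref{main} together with Theorem \ref{jordan} below.

\medskip
\begin{center}\small
\begin{tabular}{l|c|c|c}
&$\rho<1$&$\rho=1$&$\rho>1$\\ \hline
no fixed point&(FHC)&(FHC)&(FHC)\\ \hline
fixed point, $A$ diagonalizable&not hypercyclic&(FHC)&(FHC)\\ \hline
fixed point, general $A$&not hypercyclic&mixing; (FHC) may fail&(FHC)
\end{tabular}
\end{center}
\medskip

We prove the assertions about (FHC) in two lemmas. In both, Lemma \ref{division} provides a left inverse for the transpose of $T$.

\begin{lemma}\label{nofixed}
If $\phi$ has no fixed point, then $T$ satisfies {\rm(FHC)}.
\end{lemma}

\begin{proof}
Since $b\notin\Ran(I-A)$, there is $u$ with $Bu=u$ and $\langle b,u\rangle=1$. For $\xi\in\C$ write
$$P_\xi(\zeta)=P(\xi u+\zeta)=\sum a_\gamma(\xi)\zeta^\gamma,\qquad U_\xi G=e^{\xi}e_b\,P_\xi\cdot(G\circ B).$$
Fix rationally independent numbers $1\le w_1<\dots<w_N$. Let $\alpha$ be the unique minimizer of $\langle w,\gamma\rangle$ among the $\gamma$ for which the polynomial $a_\gamma$ is not identically zero. There are $x_0\ge2$ and $\kappa>0$ with the following properties. For $|\xi|\ge x_0$, the modulus $|a_\alpha(\xi)|$ is bounded below by a positive constant, and $\alpha$ dominates $P_\xi$ at $(t^{w_1},\dots,t^{w_N})$ whenever $0<t\le|\xi|^{-\kappa}$.

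Put $r_i(m)=(\theta^m|\xi|^{-\kappa})^{w_i}$. The matrices $B$ and $B^{-1}$ are upper triangular. So, for a small fixed $\theta\in(0,1)$, \eqref{comp} holds for both of them with $r=r(m)$ and $r'=r(m+1)$. Let $Q_\xi$ be given by Lemma \ref{division} for $P_\xi$ and $\alpha$, and put
$$V_\xi G=\big(Q_\xi(e^{-\xi}e_{-b}G)\big)\circ B^{-1}.$$
Then $V_\xi U_\xi G=G$ for entire $G$. As operators from $W(r(m))$ to $W(r(m+1))$,
\begin{equation}\label{UV}
\|U_\xi\|\le Ce^{\re\xi}|\xi|^d,\qquad\|V_\xi\|\le Ce^{-\re\xi}(\theta^m|\xi|^{-\kappa})^{-\langle w,\alpha\rangle}.
\end{equation}

Fix a multi-index $\beta$. With the convention $U_\xi^{-k}=V_\xi^k$, define
$$F_n(\xi,z)=e^{\xi\langle z,u\rangle}\,\partial_\zeta^\beta(U_\xi^ne_z)(0),\qquad n\in\Z.$$
This function is entire in $z$. In $\xi$ it is entire for $n\ge0$. For $n<0$ it is holomorphic on $|\xi|>x_0$, since locally in $\xi$ the radii can be kept fixed. Applying $T$ in the variable $z$ to $e^{\xi\langle z,u\rangle}e_z$ gives $e^{\xi\langle z,u\rangle}U_\xi e_z$. Therefore $TF_n(\xi,\cdot)=F_{n+1}(\xi,\cdot)$.

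Multiply the bounds \eqref{UV} for $0\le m<|n|$, and use $|\partial^\beta G(0)|\le\beta!\,r^{-\beta}|G|_r$ and $|n|\log|\xi|\le n^2+|\xi|$. We get
$$\|F_n(\xi,\cdot)\|_R\le\exp\big(n\re\xi+C_0n^2+C_1(|\xi|+|n|)\big),\qquad|\xi|\ge x_0,$$
where $C_1$ depends on $\beta$ and $R$, but $C_0$ does not.

Fix $\varepsilon>0$ with $1/(4\varepsilon)>\max(C_0,x_0)$, and let
$$f_n(z)=\int_{\re\xi=2x_0}e^{\varepsilon\xi^2}F_n(\xi,z)\,d\xi .$$
Then $Tf_n=f_{n+1}$. For $n\ne0$ we may move the contour to the line $\re\xi=-n/(2\varepsilon)$. On that line,
$$|e^{\varepsilon\xi^2}|e^{n\re\xi}=e^{-n^2/(4\varepsilon)-\varepsilon(\im\xi)^2}.$$
It follows that $\|f_n\|_R\le\exp\big(-(\frac1{4\varepsilon}-C_0)n^2+O(|n|)\big)$, which is summable. Finally,
$$f_0(z)=i\sqrt{\pi/\varepsilon}\;z^\beta e^{-\langle z,u\rangle^2/(4\varepsilon)}.$$
The exponential factor has no zeros and does not depend on $\beta$, so these functions span a dense subspace.
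\end{proof}

\begin{lemma}\label{chains}
Let $b=0$. Suppose that $\rho>1$, or that $\rho=1$ and one of $(i)$, $(ii)$, $(iii)$ holds. Then there are linear maps $S_k$ from the polynomials into $H(\C^N)$ such that, for every polynomial $q$ and every $R$,
$$S_0q=q,\qquad TS_{k+1}q=S_kq,\qquad\lim_{k\to\infty}\|S_kq\|_R^{1/k}=0 .$$
\end{lemma}

\begin{proof}
Let $\varepsilon=\min|a_\gamma|/(2\sum|a_\gamma|)$, the minimum being taken over the monomials of $P$. A monomial $\alpha$ of $P$ dominates at $r$ as soon as $r^\gamma\le\varepsilon r^\alpha$ for all the other monomials $\gamma$ of $P$. Fix positive $c_1,\dots,c_N$ such that $c^\gamma\le\varepsilon c^{\gamma'}$ whenever $|\gamma|,|\gamma'|\le d$ and $\gamma$ is lexicographically smaller than $\gamma'$. Put $c_*=\max_{i,j}c_i/c_j$.

Given $K>0$, $s\ge0$ and a non-decreasing sequence $h_m\ge1$, define
$$t_m=\prod_{j<m}(1+c_*/h_j)^{-1},\qquad r_i(m)=Kt_m\,c_i\,|\lambda_i|^{m+s}h_m^{-\delta_i}.$$
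If $i$ and $i+1$ belong to the same block, then
$$|\lambda_i|^{-1}\big(r_i(m+1)+r_{i+1}(m+1)\big)\le Kt_{m+1}c_i|\lambda_i|^{m+s}h_m^{-\delta_i}(1+c_*/h_m)=r_i(m).$$
For the last index of a block, $|\lambda_i|^{-1}r_i(m+1)\le r_i(m)$. So \eqref{comp} holds for $B^{-1}$ with $r=r(m)$ and $r'=r(m+1)$.

We shall choose a monomial $\alpha$ of $P$ and, for each large $k$, parameters such that $\alpha$ dominates $P$ at $r(0),\dots,r(k-1)$. Let $Q$ be given by Lemma \ref{division}, and put
$$VG=(QG)\circ B^{-1},\qquad (S_kz^\beta)(z)=\partial_\zeta^\beta(V^ke_z)(0).$$
By the last assertion of that lemma, $S_k$ depends only on $\alpha$ and not on the parameters. We have $S_0z^\beta=z^\beta$. Since $V(Pe_{Az})=e_z$, \eqref{borel} gives $TS_{k+1}=S_k$, and also
\begin{equation}\label{est}
\|S_kz^\beta\|_R\le\beta!\,r(k)^{-\beta}e^{R\sum_ir_i(0)}\prod_{m<k}\frac{2}{|a_\alpha|r(m)^\alpha}.
\end{equation}

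To obtain domination we must bound by $\varepsilon$ the quotients
\begin{equation}\label{ratio}
\frac{r(m)^\gamma}{r(m)^\alpha}=c^{\gamma-\alpha}\,(Kt_m)^{|\gamma|-|\alpha|}\,|\lambda^{\gamma-\alpha}|^{m+s}\,h_m^{\delta(\alpha)-\delta(\gamma)}.
\end{equation}
In each case below, ties in the choice of $\alpha$ are broken by taking the lexicographically largest candidate. Tied monomials have the same $|\lambda^\gamma|$, degree and depth, so for them \eqref{ratio} equals $c^{\gamma-\alpha}\le\varepsilon$. We only discuss the other monomials.

\emph{Case $\rho>1$.} Among the monomials with $|\lambda^\gamma|=\rho$ take those of least degree, and among these take $\alpha$ of least depth. Let $h_m=h$, so that $t_m=\tau^m$ with $\tau=(1+c_*/h)^{-1}$. We choose $h$, $K$ and $s$ in this order.

Take $h$ so large that $\tau^d\rho$ exceeds $1$ and all the values $|\lambda^\gamma|<\rho$ occurring in $P$. We also require of $h$ that \eqref{ratio} be at most $\varepsilon$ when $|\lambda^\gamma|=\rho$ and $|\gamma|=|\alpha|$. A small $K$ then takes care of the monomials with $|\lambda^\gamma|=\rho$ and $|\gamma|>|\alpha|$. A large $s$ takes care of those with $|\lambda^\gamma|<\rho$, for which \eqref{ratio} decreases with $m$. Now $r(m)^\alpha$ is at least a constant times $(\tau^d\rho)^m$. Hence the right side of \eqref{est} is $O(e^{-\sigma k^2})$ for some $\sigma>0$.

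\emph{Case $(i)$.} Take $\alpha$ of largest degree among the critical monomials of depth $0$. Let $h_m=2^mh$ with $h\ge4c_*$, so that $1/2\le t_m\le1$. Any large $K$ takes care of the monomials of depth $0$ with $|\lambda^\gamma|=1$ and $|\gamma|<|\alpha|$, including $\gamma=0$. Given $K$, a large $s$ takes care of those with $|\lambda^\gamma|<1$. A large $h$ then takes care of the critical monomials of positive depth. We have $r(m)^\alpha\ge c^\alpha K/2$, so \eqref{est} gives
$$\limsup_k\|S_kz^\beta\|_R^{1/k}\le\frac{4\cdot2^{\delta(\beta)}|\lambda^{-\beta}|}{|a_\alpha|c^\alpha K}.$$
Since $S_k$ does not depend on $K$, we may let $K\to\infty$.

\emph{Case $(ii)$.} Take $\alpha$ critical of least depth, so that $\delta(\alpha)\le d-1$. Let $h_m=(m+h)^{1+1/d}$. By homogeneity, \eqref{ratio} does not involve $Kt_m$. For large $h$ we have $1/2\le t_m\le1$, and \eqref{ratio} is at most $\varepsilon$ for the critical monomials. A large $s$ takes care of the others, uniformly in $m$. Now take $K=k$. For $m\le k$, the quantity $r(m)^\alpha$ is at least a constant times $k^{d-(d-1)(1+1/d)}=k^{1/d}$. Hence \eqref{est} is at most $C^kk^{-k/d}$.

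\emph{Case $(iii)$.} Put $\nu(\gamma)=|\gamma|-\delta(\gamma)$. Among the monomials maximizing $\nu$, take $\alpha$ of least depth. Then $\nu(\alpha)\ge1$. Let $s=0$, $K=k$ and $h_m=hk$ with $h\ge4c_*$. For $m\le k$ we have $1/2\le t_m\le1$, and \eqref{ratio} is at most
$$2^dc^{\gamma-\alpha}h^{\delta(\alpha)-\delta(\gamma)}k^{\nu(\gamma)-\nu(\alpha)}.$$
This is at most $\varepsilon$ if first $h$ and then $k$ are large. Moreover $r(m)^\alpha$ is at least a constant times $k$, so \eqref{est} is at most $C^kk^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{nofixed} we may assume that $\phi$ has a fixed point, and then that $b=0$. In this case $T$ and $C_A^{-1}$ preserve the polynomials of degree at most $l$, for each $l$. Also
\begin{equation}\label{iterates}
T^n=C_A^n\,P_n(D),\qquad P_n=\prod_{j<n}P\circ B^j .
\end{equation}

\emph{The assertions about {\rm(FHC)}.} Let $S_k$ be as in Lemma \ref{chains} and let $q$ be a polynomial. The sequence $T^nq$ grows at most exponentially inside a finite dimensional space of polynomials. Hence $S_nT^nq\to0$, and the functions $f_0=q-S_nT^nq$ form a dense set as $q$ and $n$ vary. Each of them satisfies $T^nf_0=0$ and has the summable backward orbit $f_{-k}=S_kq-S_{n+k}T^nq$.

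\emph{Mixing when $\rho=1$.} Let $l$ be the largest degree of a non-zero $\pi_\gamma$ with $\gamma\ne0$ and $|\lambda^\gamma|=1$. As $j\to\infty$, the moduli of the coefficients of $j^{-l}P\circ B^j$ converge to the coefficients $a^*_\gamma$ of a non-constant polynomial. Let $\alpha$ be its lexicographically largest monomial of top degree. There is a vector $c$ with positive entries such that, for $r=Kc$ and all large $K$,
$$\sum_{\gamma\ne\alpha}a^*_\gamma r^\gamma\le\tfrac14a^*_\alpha r^\alpha .$$
So there is $j_0=j_0(K)$ such that $\alpha$ dominates $P\circ B^j$ at $r$ for $j\ge j_0$. Moreover, the corresponding operators $Q_j$ have norm at most $C/K$, with $C$ independent of $K$.

By \eqref{borel}, the map $z^\beta\mapsto\partial^\beta_\zeta(Q_{j_0}\cdots Q_{n-1}e_z)(0)$ is a right inverse of $(P_n/P_{j_0})(D)$ on polynomials. On each monomial it is $O((C/K)^n)$ in every norm $\|\cdot\|_R$. The operator $P_{j_0}(D)$, like any non-zero differential operator with constant coefficients, has a linear right inverse on the space of polynomials. Composing these two inverses with $C_A^{-n}$, we obtain right inverses $Y_n$ of $T^n$ on polynomials.

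Given polynomials $q$ and $q'$, the sequence $C_A^{-n}(q'-T^nq)$ has bounded degree and grows at most exponentially. For $K$ large enough we therefore have $Y_n(q'-T^nq)\to0$. The functions $q+Y_n(q'-T^nq)$ tend to $q$ and are mapped to $q'$ by $T^n$. Thus $T$ is mixing.

\emph{Part $c)$.} Write $P\circ B^j=P(0)+E_j$. There is $\theta<1$ with $|E_j|_{(1,\dots,1)}\le C\theta^j$. By Cauchy's estimates, the sum over all $k$-element sets $I\subset\N_0$ satisfies
$$\sum_{I}\Big|\Big(\prod_{j\in I}E_j\Big)(D)f(0)\Big|\le(dk)!\,\Big(\frac C{1-\theta}\Big)^k\theta^{k(k-1)/2}\|f\|_1 .$$
If $P(0)=0$, this and \eqref{iterates} give $T^nf(0)\to0$ for all $f$. If $P(0)\ne0$, expanding $P_n$ shows that $\Lambda(f)=\lim_nP(0)^{-n}T^nf(0)$ exists and is a continuous functional. It satisfies $\Lambda(1)=1$ and $\Lambda(T^nf)=P(0)^n\Lambda(f)$. In neither case can an orbit be dense.
\end{proof}

\section{The case of a Jordan block}

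We now show that the extra hypotheses in part $b)$ of Theorem \ref{main} cannot all be dropped. The \emph{upper Banach density} of $\mathcal D\subset\N_0$ is the limit, and also the infimum, of
$$\sigma(\ell)=\max_{a\ge0}\ \#\big(\mathcal D\cap[a,a+\ell)\big)/\ell .$$

\begin{theorem}\label{jordan}
Suppose that $\phi$ has a fixed point and that $v\ne0$ satisfies $Av=\lambda v$ and $v\in\Ran(A-\lambda I)$, where $|\lambda|=1$. Let $p$ be a non-constant polynomial of one variable with $|p(0)|\ne1$. Then $T=C_\phi\circ p(D_v)$ is mixing, but there is a non-empty open set that no orbit visits along a set of positive upper Banach density.

In particular, $T$ is neither frequently hypercyclic nor chaotic, and it has no invariant probability measure of full support.
\end{theorem}

In the terminology of \cite{BMPP}, $T$ is not reiteratively hypercyclic. The simplest example is $Tf(x,y)=(\partial_xf)(x+y,y)$. Before the proof we give two consequences.

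\begin{corollary}\label{directional}
For an affine automorphism $\phi$ of $\C^N$ the following are equivalent.
\begin{enumerate}
\item Every hypercyclic operator $C_\phi\circ D_v$ is frequently hypercyclic.
\item Every hypercyclic operator $C_\phi\circ D_v$ satisfies {\rm(FHC)}.
\item Either $\phi$ has no fixed point, or all Jordan blocks of $A$ with unimodular eigenvalue have size one.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (3), and that $\phi$ has a fixed point. Then the critical monomials of a linear form have depth $0$, and Theorem \ref{main} gives (2). Proposition \ref{fhc} shows that (2) implies (1). If (3) fails, there is a vector $v$ as in Theorem \ref{jordan}, and (1) fails.
\end{proof}

\begin{corollary}\label{two}
Let $N=2$ and $|P(0)|\ne1$, and suppose that $T=C_\phi\circ P(D)$ is hypercyclic. Then $T$ satisfies {\rm(FHC)}, with exactly one exception: $\phi$ has a fixed point, $A$ is a non-diagonalizable matrix with unimodular eigenvalue, and $P(D)=p(D_v)$ for an eigenvector $v$ of $A$. In the exceptional case $T$ is neither frequently hypercyclic nor chaotic.
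\end{corollary}

\begin{proof}
By Theorem \ref{main} we may assume that $\phi$ has a fixed point, $\rho=1$, and $A$ has a single Jordan block. Its eigenvalue is then unimodular, and $|\gamma|-\delta(\gamma)=\gamma_1$. If $P$ depends on $\zeta_1$, case $(iii)$ applies. Otherwise $P=p(\zeta_2)$, where $\zeta_2=\langle v,\zeta\rangle$ for an eigenvector $v$ of $A$, and Theorem \ref{jordan} applies.
\end{proof}

We turn to the proof of Theorem \ref{jordan}. Here $\rho=1$, so $T$ is mixing by Theorem \ref{main}. We may assume that $b=0$. Choose $v'$ with $Av'=\lambda(v'+v)$. The restriction $f\mapsto f(xv+yv')$ maps $H(\C^N)$ onto $H(\C^2)$, and intertwines $T$ with the operator
$$Tf(x,y)=(p(\partial_x)f)(\lambda(x+y),\lambda y).$$
It suffices to find the open set for this operator, which is the one considered until the end of the proof.

The idea is that frequent returns to a neighborhood of the constant $1$ force the orbit to behave, on a large disc, like a function of small exponential type in $x$. On such functions $p(\partial_x)$ acts almost as multiplication by $p(0)$, and this prevents the returns.

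Let $d=\deg p$, $f_n=T^nf$ and $p_m(\xi)=\prod_{j<m}p(\lambda^j\xi)$. Then
\begin{equation}\label{shear}
f_n(x,y)=(p_m(\partial_x)f_{n-m})(\lambda^m(x+my),\lambda^my),\qquad0\le m\le n.
\end{equation}
We use the norms $|\cdot|_t$ of Section 1 in one variable, and note that $|p_m|_t\le|p|_t^m$. If $q$ is a polynomial of degree at most $l$ and $g\in H(\C)$, Cauchy's estimates and $j!\le l^j$ for $j\le l$ give
\begin{equation}\label{cauchy}
|q(\partial)g(x_0)|\le|q|_{l/r}\sup_{|x-x_0|\le r}|g(x)| .
\end{equation}
For $g\in H(\C^2)$ write
$$[g]_{h,R}=\sup\{|g(x,y)|:\ |x|\le hR,\ |y|\le R\}.$$
By \eqref{shear} and \eqref{cauchy}, for $h\ge2$ and $R\ge1$,
\begin{equation}\label{real}
|f_n(sy,y)|\le|p|_{2dm/h}^{\,m}\,[f_{n-m}]_{h,R}\qquad\text{if }-m-1\le s\le-m,\ |y|\le R .
\end{equation}
The next lemma passes from real to complex values of $s$. Its second part rests on an inequality of Remez type.

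\begin{lemma}\label{extension}
Let $g\in H(\C^2)$, let $E\subset[-H,0]$ be measurable, and suppose that $|g(sy,y)|\le K$ for $s\in E$ and $|y|\le R$.

$a)$ If $E=[-H,0]$ and $0<t\le1$, then $[g]_{t^2H,\,Re^{-6t}}\le2K/t$.

$b)$ Divide $[-H,0]$ into $J$ equal intervals. If $E$ meets each of them in measure at least $H/J^2$, then $[g]_{H,\,R/(2e^{10})}\le2K$.
\end{lemma}

\begin{proof}
We have $g(sy,y)=\sum_kq_k(s)y^k$, where $q_k$ is a polynomial of degree at most $k$, and $|q_k|\le KR^{-k}$ on $E$. Suppose that every polynomial $q$ of degree at most $k$ satisfies
\begin{equation}\label{remez}
\sup_{|s|\le h}|q(s)|\le\Gamma^k\sup_E|q|,
\end{equation}
for all $k$. Summing the series and using the maximum principle, we get $[g]_{h,\,\theta R/\Gamma}\le K/(1-\theta)$ for $0<\theta<1$.

$a)$ Bernstein's lemma \cite[Section 5.5]{Ran} for the interval $E$ states that $|q(s)|\le\max_\pm|w\pm\sqrt{w^2-1}|^k\sup_E|q|$, where $w=1+2s/H$. For $|s|\le t^2H$ we have
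$$|w\pm\sqrt{w^2-1}|\le1+2t^2+2t\sqrt{1+t^2}\le e^{5t}.$$
So \eqref{remez} holds with $h=t^2H$ and $\Gamma=e^{5t}$. Take $\theta=e^{-t}$.

$b)$ It is enough to prove \eqref{remez} with $h=H$ and $\Gamma=e^{10}$, and then take $\theta=1/2$. By scaling we may assume that $H=1$. Let $\mu$ be the probability measure that spreads mass $1/J$ uniformly over the part of $E$ in each of the $J$ intervals. Its density is at most $J$. Hence a disc of radius $t\le1$ has measure at most
$$\min(2Jt,\ 2t+2/J)\le4\sqrt t .$$
For every $a\in\C$ it follows that $\int\log|s-a|\,d\mu(s)\ge-\int_0^14t^{-1/2}dt=-8$.

Let $|z|\le1$. If $|a|\le2$ then $|z-a|\le3$, and if $|a|>2$ then $|z-a|\le3|s-a|$ for all $s\in E$. In both cases
$$\log|z-a|\le10+\int\log|s-a|\,d\mu(s).$$
Summing over the zeros $a$ of $q$ gives \eqref{remez}.
\end{proof}

\begin{lemma}\label{bootstrap}
There is a constant $C\ge1$, depending only on $p$, with the following property. Let $M=2^j$ with $j\ge1$, $R\ge C$ and $n\ge CM$. If $[f_k]_{2,R}\le K$ for all $k\in[n-CM,n]$, then $[f_n]_{M,R/C}\le Ke^{CM}$.
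\end{lemma}

\begin{proof}
Put $h_i=2^{-i}M$, $H_i=2^{-i/2}M$ and $t_i=2^{-i/4}$, so that $h_i=t_i^2H_i$. Let $0\le i\le j-2$ and $R'\ge1$. We apply \eqref{real} with $h=h_{i+1}$ to all integers $0\le m\le H_i$. Here $2dm/h\le4d\,2^{i/2}$, so the factor in \eqref{real} is at most $e^{C_1(i+1)H_i}$. Lemma \ref{extension} $a)$ now gives, for $k\ge H_i$,
$$[f_k]_{h_i,\,R'e^{-6t_i}}\le e^{C_2(i+1)H_i}\max_{0\le m\le H_i}[f_{k-m}]_{h_{i+1},R'},$$
where $C_1$ and $C_2$ depend only on $p$. Combine these inequalities for $i=0,\dots,j-2$, noting that $h_0=M$ and $h_{j-1}=2$. Since $\sum t_i<7$, the radius is divided in total by less than $e^{42}$. The total shift of the index is at most $\sum H_i=O(M)$, and $\sum(i+1)H_i=O(M)$. The lemma follows for $C$ large enough.
\end{proof}

To apply this lemma we need bounds at all the times of a long interval. They will come from the following regularity property of sets of positive density.

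\begin{lemma}\label{window}
Let $\mathcal D\subset\N_0$ have upper Banach density $\eta>0$, and let $\kappa\ge1$. For arbitrarily large $\ell$ there are $\lceil\kappa\log\ell\rceil$ adjacent intervals of $\ell$ integers, each containing at least $\eta\ell/2$ points of $\mathcal D$.
\end{lemma}

\begin{proof}
Suppose that this fails for all $\ell\ge\ell_0$, where $\ell_0\ge8$. Define $n_i=\lceil\kappa\log\ell_i\rceil$ and $\ell_{i+1}=n_i\ell_i$. Every interval of length $\ell_{i+1}$ splits into $n_i$ intervals of length $\ell_i$, and one of these contains fewer than $\eta\ell_i/2$ points of $\mathcal D$. As $\sigma(\ell_i)\ge\eta$,
$$\sigma(\ell_{i+1})\le\Big(1-\frac1{n_i}\Big)\sigma(\ell_i)+\frac\eta{2n_i}\le\sigma(\ell_i)-\frac\eta{2n_i}.$$
Hence $\sum1/n_i<\infty$. On the other hand, $\log\ell_{i+1}\le\log\ell_i+\log(2\kappa\log\ell_i)$. This gives first $\log\ell_i=O(i^2)$ and then $\log\ell_i=O(i\log i)$. So $\sum1/n_i=\infty$, a contradiction.
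\end{proof}

\begin{proof}[Proof of Theorem \ref{jordan}]
We first fix constants that depend only on $p$. Let $C$ be as in Lemma \ref{bootstrap}. Choose $\sigma_0>0$ and $\theta\in(0,1)$ such that
$$|p|_{\sigma_0}\le\theta\ \text{ if }|p(0)|<1,\qquad|1/p|_{\sigma_0}\le\theta\ \text{ if }|p(0)|>1.$$
Let $\sigma_1=\sigma_0/(1+|p|_{\sigma_0})$, and choose an integer $L\ge1$ with $\theta^Le^{C+1}\le1/2$. Put
$$R_2=\max\big(1,(d+1)(L+1)/\sigma_1\big),\qquad R_1=CR_2,\qquad R=2e^{10}R_1 .$$
The open set is $\mathcal V=\{g:[g-1]_{2,R}<1/2\}$.

Suppose that for some $f$ the set $\mathcal D=\{n:f_n\in\mathcal V\}$ has upper Banach density $\eta>0$. Fix an integer $J\ge4/\eta$. Apply Lemma \ref{window} with $\kappa=6dJ(C+L+4)$ and $\ell$ large, and let $\mathcal I$ be the union of the resulting intervals. Put $H=2J\ell$, and let $M$ be the power of two with
$$3dJ\ell\log\ell\le M<6dJ\ell\log\ell .$$
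Then $H\le M$, and $\mathcal I$ has length at least $(C+L+4)M$. Any $2\ell$ consecutive integers in $\mathcal I$ include at least $\eta\ell/2\ge2\ell/J$ points of $\mathcal D$.

Let $n\in\mathcal I$ be at distance at least $M$ from the left end of $\mathcal I$. Let $E$ be the union of the intervals $[-m-1,-m]$ with $0\le m<H$ and $n-m\in\mathcal D$. This set satisfies the hypothesis of Lemma \ref{extension} $b)$. Using \eqref{real} with $h=2$, we obtain
$$[f_n]_{2,R_1}\le3(1+|p|_{dH})^H\le e^M .$$
The last inequality holds for large $\ell$, because the logarithm of the middle term is asymptotic to $2dJ\ell\log\ell$. By Lemma \ref{bootstrap},
\begin{equation}\label{type}
[f_n]_{M,R_2}\le e^{(C+1)M}
\end{equation}
for every $n\in\mathcal I$ at distance at least $(C+1)M$ from the left end. We can therefore find $n$ and $n+m$ in $\mathcal D$, both satisfying \eqref{type}, with $LM\le m\le(L+1)M$.

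Let $g=f_n(\cdot,0)$ and $\tilde g=p_m(\partial)g$. By \eqref{shear}, $\tilde g(x)=f_{n+m}(\lambda^{-m}x,0)$. So both functions have modulus at least $1/2$ at the origin, and are bounded by $e^{(C+1)M}$ on $|x|\le MR_2$. By \eqref{cauchy} and the choice of $R_2$, every polynomial $q$ of degree at most $(d+1)m$ satisfies
$$|q(\partial)g(0)|\le|q|_{\sigma_1}e^{(C+1)M},\qquad|q(\partial)\tilde g(0)|\le|q|_{\sigma_1}e^{(C+1)M}.$$

If $|p(0)|<1$, take $q=p_m$. Then $|\tilde g(0)|\le\theta^me^{(C+1)M}\le2^{-M}$, a contradiction.

If $|p(0)|>1$, let $q$ be the Taylor polynomial of $1/p_m$ of degree $m-1$, so that $|q|_{\sigma_0}\le\theta^m$. The polynomial $\tilde q=1-p_mq$ consists of the terms of $-p_mq$ of degree at least $m$. Hence
$$|\tilde q|_{\sigma_1}\le(\sigma_1/\sigma_0)^m|p|_{\sigma_0}^m\theta^m\le\theta^m .$$
From $g(0)=q(\partial)\tilde g(0)+\tilde q(\partial)g(0)$ we get $|g(0)|\le2\cdot2^{-M}$, again a contradiction.

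Thus no orbit visits $\mathcal V$ along a set of positive upper Banach density. In particular, there is no frequently hypercyclic vector and $\mathcal V$ contains no periodic point. By the ergodic theorem, every invariant probability measure vanishes on $\mathcal V$.
\end{proof}

\begin{remark}\label{open}
Theorems \ref{main} and \ref{jordan} leave frequent hypercyclicity undecided only when $\phi$ has a fixed point, $\rho=1$ and $A$ is not diagonalizable. On $\C^2$ the only undecided operators are those of the exceptional form in Corollary \ref{two} with $|p(0)|=1$. On $\C^3$ we do not know the answer for $C_A\circ D_v$ when $A$ is a unipotent Jordan block and $v\in\Ran(A-I)$ is not an eigenvector.
\end{remark}

\section{The case of infinite order}

Corollary \ref{diag} does not extend from polynomials $P(D)$ to all convolution operators.

\begin{proposition}
Let $d_j=2^{20^j}$ and $g(\xi)=\sum_{j\ge1}(\xi/d_j^{3/2})^{d_j}$. The operator
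$$Tf(x,y)=(\partial_y\,g(\partial_x)f)(x,y/2)$$
is hypercyclic on $H(\C^2)$, but it is neither frequently hypercyclic nor chaotic.
\end{proposition}

\begin{proof}
For $t\ge1$ we have $g(t)\le\exp(Ct^{2/3})$, so $g(\partial_x)$ is a convolution operator. The iterates are
$$T^nf(x,y)=2^{-n(n-1)/2}(\partial_y^n\,g(\partial_x)^nf)(x,y/2^n),$$
and they eventually annihilate every polynomial.

For large $j$, the $j$-th term dominates $g$ at $r_j=ed_j^{3/2}$, where its modulus is $e^{d_j}$. Let $n=\lfloor d_j^{3/4}\rfloor$ and fix $\beta,k\in\N_0$. Lemma \ref{division} and \eqref{borel} give $G_j\in H(\C)$ with
$$g(\partial)^nG_j=x^\beta,\qquad\|G_j\|_R\le\beta!\,e^{Rr_j}(2e^{-d_j})^n=\exp\big(-(1+o(1))d_j^{7/4}\big).$$
The functions
$$2^{n(n-1)/2+nk}\frac{k!}{(k+n)!}\,G_j(x)\,y^{k+n}$$
are mapped to $x^\beta y^k$ by $T^n$, and they tend to $0$ because $n^2\le d_j^{3/2}$. So $T$ is topologically transitive, and hence hypercyclic.

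On the other hand, $g$ has non-negative coefficients, so Cauchy's estimates give
$$|T^nf(0)|\le2^{-n(n-1)/2}\,n!\,\|f\|_1\int_0^\infty g(t)^ne^{-t}\,dt .$$
Let $d_j^2\le n\le d_j^3$ with $j$ large. For $t\le n^4$ we have $t\le d_{j+1}$, and so $g(t)\le1+jn^{4d_j}$. For $t\ge n^4$ we have $g(t)^n\le e^{t/2}$. The integral is therefore at most $\exp(O(n^{3/2}\log n))$. It follows that, for every $f$, $T^nf(0)\to0$ along $\bigcup_j[d_j^2,d_j^3]$, a set of upper density one. Hence no orbit visits $\{f:|f(0)|>1\}$ with positive lower density, and this open set contains no periodic point.
\end{proof}

\end{document}
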